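\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cgM}{\mathcal{M}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\sd}{\mathbin{\triangle}}

\title[Almost Polynomial Dimension]{Posets of Almost Polynomial Dimension Whose Graphs of Critical Pairs Have Bounded Chromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The chromatic number of the graph of critical pairs is a lower bound for the dimension of a poset. We show that this bound can be a constant while the dimension is almost a power of the number of points. There are posets of height two on $n$ points whose graph of critical pairs has chromatic number at most $1765$ and whose dimension is $n^{\Omega(1/(\log\log n\,\log^*n))}$. Furthermore, for each fixed $j$, the dimension can be $n^{\Omega(1)}$ while the chromatic number is at most the $j$-fold iterated logarithm of $n$. Earlier constructions give only polylogarithmic dimension when the chromatic number is bounded. Our posets are built from matrices over the field with three elements, in such a way that adjacency of critical pairs corresponds to a perturbation of rank one.
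\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the difference between the dimension of a poset $P$ and the chromatic number of its graph of critical pairs $G(P)$. The inequality $\chi(G(P))\le\dim(P)$ always holds. A theorem of Cogis~\cite{Cogis} states that $\dim(P)\le2$ whenever $G(P)$ is bipartite, and Barrera-Cruz, Garcia, Harris, Kubik, Smith, Talbott, Taylor and Trotter~\cite{Crown} proved that the two parameters agree on all crowns. On the other hand, Felsner and Trotter~\cite{FT} showed that the dimension can be exponential in the chromatic number. They raised the question of whether it is bounded by any function of the chromatic number, and this question is the last of the open problems in~\cite{Crown}.

We study the problem in quantitative form. Let $D(n,c)$ be the largest dimension of a poset $P$ with at most $n$ points and $\chi(G(P))\le c$. As we explain in Section~\ref{sec:background}, recent work of Witkowski~\cite{Wit} implies that $D(n,5)$ is unbounded. That method gives a power of $\log n$ for each larger fixed $c$, and it cannot give more. Our first main theorem shows that the truth is far larger.

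\begin{theorem}\label{thm:main-1}
There is a constant $\gamma>0$ such that for all sufficiently large $n$,
\[
D(n,1765)\ \ge\ n^{\gamma/(\log\log n\,\cdot\,\log^*n)}.
\]
\end{theorem}

Our second main theorem reaches a fixed power of $n$, with a number of colors that grows more slowly than any prescribed iterated logarithm. The corresponding consequence of~\cite{Wit} uses $O(\log n)$ colors.

\begin{theorem}\label{thm:main-2}
For every integer $j\ge1$, there is a constant $\varepsilon>0$ such that for all sufficiently large $n$,
\[
D\bigl(n,\log^{(j)}n\bigr)\ \ge\ n^{\varepsilon}.
\]
\end{theorem}

These theorems rule out much weaker relations than the one Felsner and Trotter asked about. By Theorem~\ref{thm:main-1}, there is no bound of the form $\dim(P)\le f(\chi(G(P)))\cdot2^{(\log n)^{0.99}}$, whatever the function $f$. By Theorem~\ref{thm:main-2}, there is no bound of the form $f(\chi(G(P)))\cdot n^{o(1)}$ in which $f$ is a tower of exponentials of fixed height.

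The simplest instance of our construction uses fewer colors, and it already exceeds every power of $\log n$.

\begin{theorem}\label{thm:simple}
There is a constant $\gamma>0$ such that $D(n,33)\ge2^{\gamma\sqrt{\log n}}$ for all sufficiently large $n$.
\end{theorem}

In all three theorems, the posets have height two and their comparability graphs contain no $4$-cycle.

The central idea is to attach a matrix to each critical pair so that the matrices of adjacent pairs have a sum of rank at most one. Two such matrices either differ in rank by one, or have the same row space, or have the same column space. In each case a bounded amount of information tells the pairs apart. This proves Theorem~\ref{thm:simple}. For the main theorems, we make the poset much smaller by replacing each matrix with a short list of linear measurements. Most matrices can no longer be recovered, so we color a pair by examining the point at which the recovery breaks down.

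The paper is organized as follows. Section~\ref{sec:background} contains definitions, a discussion of earlier work, and a reduction to a coloring problem for bipartite graphs. In Section~\ref{sec:matrices}, we give the basic construction and prove Theorem~\ref{thm:simple}. Section~\ref{sec:tools} develops the tools common to the two main theorems, which are proved in Sections~\ref{sec:bounded} and~\ref{sec:poly}. Open problems appear in Section~\ref{sec:close}.

\section{Notation, Terminology, and Background Material}\label{sec:background}

All posets are finite. The \textit{dimension} of $P$ is the least number of linear extensions whose intersection is $P$; see~\cite{Book} for general background. An ordered incomparable pair $(a,b)$ is \textit{critical} when every point below $a$ is below $b$ and every point above $b$ is above $a$. The vertices of $G(P)$ are the critical pairs, and $(a,b)$ is adjacent to $(a',b')$ when $a\le b'$ and $a'\le b$.

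We write $[k]=\{1,\dots,k\}$ and take logarithms to base~$2$. The $j$-fold iterate of the map $x\mapsto\max\{2,\log x\}$ is denoted by $\log^{(j)}$, with $\log^{(0)}x=x$. We let $\log^*x$ be the least $j\ge1$ with $\log^{(j)}x=2$.

\subsection{A Reduction to Bipartite Graphs}

Let $\Gamma$ be a bipartite graph with parts $A$ and $B$. A \textit{non-edge} is a pair $(a,b)\in A\times B$ that is not an edge. Two non-edges $(a,b)$ and $(a',b')$ \textit{conflict} when $ab'$ and $a'b$ are both edges. A coloring of the non-edges is \textit{proper} when conflicting non-edges receive different colors.

The lower bound on dimension in the next lemma is a standard counting argument. It appears in~\cite{HMT}, and in a sharper form in~\cite{Wit}.

\begin{lemma}\label{lem:reduction}
Let $\Gamma$ be a $\Delta$-regular bipartite graph on $n$ vertices, with $\Delta\ge3$ and with no $4$-cycle. Suppose its non-edges have a proper coloring with $c$ colors. Then there is a poset $P$ of height two on $n$ points with
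\[
\chi(G(P))\le c+1\qquad\text{and}\qquad\dim(P)\ge\frac{\Delta-2}{2\log n}.
\]
\end{lemma}

\begin{proof}
Fix two disjoint perfect matchings of $\Gamma$. There are $2^{(\Delta-2)n/2}$ spanning subgraphs containing both of them. Each subgraph defines a poset on $A\cup B$ in which $a<b$ when $ab$ is one of its edges. At most $(n!)^d\le2^{dn\log n}$ posets on this ground set have dimension at most $d$. So one of our posets, say $P$, has the required dimension.

Every point of $P$ is comparable with at least two others, and there is no $4$-cycle. Therefore every critical pair belongs to $A\times B$. Critical pairs that are non-edges of $\Gamma$ keep their colors, and if two of them are adjacent in $G(P)$, then they conflict in $\Gamma$. The remaining critical pairs are edges of $\Gamma$. Two of these cannot be adjacent in $G(P)$, as they would lie on a $4$-cycle of $\Gamma$. They all receive one new color.
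\end{proof}

\subsection{Earlier Bounds}

Witkowski~\cite{Wit} studies how much the dimension of a poset of height two can grow when comparabilities are deleted. He does not state his results in terms of $G(P)$, but the last paragraph of the preceding proof applies to them. If the original poset has dimension $d$ and its comparability graph has no $4$-cycle, then every poset obtained by such deletions has $\chi(G(P))\le d+1$. In this way, Theorem~1.1(c) and Remark~4.2 of~\cite{Wit} give
\[
D(n,2s+1)=\Omega\bigl((\log n/\log\log n)^{s-1}\bigr)\qquad\text{for fixed }s\ge2,
\]
and his Theorem~1.3 gives dimension $n^{1/4-\varepsilon}$ with $O_\varepsilon(\log n)$ colors.

When $d$ is fixed, this approach cannot go beyond a power of $\log n$. Indeed, by a theorem of Tomon and Zakharov~\cite{TZ}, the original poset then has only $n(\log n)^{O(1)}$ comparabilities; see~\cite[Remark~5.2]{Wit}. So our colorings of non-edges cannot come from linear extensions.

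In the other direction, a poset with $\chi(G(P))\le c$ does not contain the standard example of order $c+1$. Hence a theorem of Hodor, Micek and Trotter~\cite{HMT} gives $D(n,c)=O(n^{\alpha})$ for some $\alpha=\alpha(c)<1$.

\section{Graphs from Matrices}\label{sec:matrices}

Throughout, $k\ge2$, $\F$ is the field with three elements, and $\cgM_k$ is the space of $k\times k$ matrices over $\F$. Integer matrices are reduced modulo~$3$ whenever we speak of their rank or apply an $\F$-linear map to them.

\subsection{The Construction}

Let $H$ be a finite abelian group and let $h:\Z^{k\times k}\to H$ be an additive map. The graph $\Gamma(h)$ has as its parts two copies $A$ and $B$ of $\{0,1\}^k\times H$. The vertices $a=(x,p)\in A$ and $b=(y,q)\in B$ are adjacent when the \textit{defect}
\[
\delta(a,b)=h(xy^{T})-p-q
\]
is zero. This is a matrix analogue of the incidence graph of points and lines in a plane. Each vertex has exactly one neighbor with a given first coordinate. So $\Gamma(h)$ is $2^k$-regular, and it has $2^{k+1}|H|$ vertices.

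Let $a'=(x',p')$ and $b'=(y',q')$, and suppose that $ab'$ and $a'b$ are edges. Then $p+q'=h(xy'^{\,T})$ and $p'+q=h(x'y^T)$, so
\begin{equation}\label{eq:conflict}
\delta(a,b)+\delta(a',b')=h(uv^T),\qquad\text{where } u=x-x'\text{ and }v=y-y'.
\end{equation}
We keep this notation whenever we discuss two conflicting non-edges. The entries of $u$, $v$ and $uv^T$ belong to $\{0,1,-1\}$, so such an entry vanishes modulo~$3$ only when it is zero.

Every map $h$ that we use satisfies $h(uv^T)\ne0$ for all nonzero $u,v\in\{0,1,-1\}^k$. For such a map, \textit{$\Gamma(h)$ has no $4$-cycle}. Indeed, if $ab$ and $a'b'$ are edges as well, then~\eqref{eq:conflict} forces $x=x'$ or $y=y'$, and hence $a=a'$ or $b=b'$.

\subsection{Pivots in a Staircase}

For $M\in\cgM_k$, let $M[s,t]$ be the submatrix formed by the first $s$ rows and the first $t$ columns. By Gaussian elimination, $M=U_1\Pi U_2$, where $U_1$ is invertible and lower triangular, $U_2$ is invertible and upper triangular, and $\Pi$ is a $0$--$1$ matrix with at most one $1$ in each row and column. The cells in which $\Pi$ has a $1$ are the \textit{pivots} of $M$. Since
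\[
M[s,t]=U_1[s,s]\,\Pi[s,t]\,U_2[t,t],
\]
the rank of $M[s,t]$ is the number of pivots in $[s]\times[t]$. In particular, these ranks determine the pivots. The matrix $\Pi$ is the rank profile matrix of Dumas, Pernet and Sultan~\cite{DPS}.

A \textit{staircase} is a down set $\Omega$ in the product order on $[k]\times[k]$. Let $d_\Omega(M)$ be the number of pivots of $M$ in $\Omega$. Let $I_\Omega(M)$ and $J_\Omega(M)$ be the sets of rows and of columns containing these pivots. All three depend only on the entries of $M$ in $\Omega$. We use two standard facts, the first of which is a form of Woerdeman's description of minimal rank completions~\cite{Woe}.

\begin{proposition}\label{pro:pivots}
Let $\Omega$ be a staircase and let $M\in\cgM_k$.
\begin{enumerate}
\item $d_\Omega(M)$ is the least rank of a matrix that agrees with $M$ on $\Omega$. In particular, $d_\Omega$ is subadditive.
\item If $\Omega$ has $t_s$ cells in row $s$, then $s\in I_\Omega(M)$ if and only if the last row of $M[s,t_s]$ is not a linear combination of the earlier rows. The same holds for columns.
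\end{enumerate}
\end{proposition}

\begin{proof}
Any matrix agreeing with $M$ on $\Omega$ has at least $d_\Omega(M)$ pivots. Erasing the ones of $\Pi$ outside $\Omega$ produces such a matrix with exactly $d_\Omega(M)$ pivots. For the second statement, compare the ranks of $M[s,t_s]$ and $M[s-1,t_s]$.
\end{proof}

A perturbation of rank one can move many pivots. However, it has almost no effect on the sets of rows and columns that contain them.

\begin{lemma}\label{lem:rigid}
Suppose that $M+M'$ agrees on a staircase $\Omega$ with a matrix of rank at most $r$. Then $|I_\Omega(M)\setminus I_\Omega(M')|\le r$. Furthermore, if $r=1$ and $d_\Omega(M)=d_\Omega(M')$, then $I_\Omega(M)=I_\Omega(M')$ or $J_\Omega(M)=J_\Omega(M')$.
\end{lemma}

\begin{proof}
Write $I,J$ and $I',J'$ for the row and column sets of $M$ and $M'$. Negating $M'$, or changing it outside $\Omega$, does not affect these sets. So we may assume that $M-M'$ has rank at most $r$. We show that when $r=1$,
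\begin{equation}\label{eq:two}
|I\sd I'|+|J\sd J'|\le2.
\end{equation}
Since $|I|=|J|$ and $|I'|=|J'|$, both assertions follow from~\eqref{eq:two} when $r=1$. The first assertion for general $r$ then follows by making $r$ perturbations of rank one in succession.

Let $M'=M-uv^T$ with $u,v\in\F^k$. We walk from $(s,t)=(k,0)$ to $(0,k)$ along the boundary of $\Omega$. For $s=k,k-1,\dots,1$, we increase $t$ in unit steps until it equals $t_s$, and then decrease $s$ by one. Finally, we increase $t$ to $k$. The rank of $M[s,t]$ changes at the step that deletes row $s$ exactly when $s\in I$. It changes at the step that adds column $t$ exactly when $t\in J$. Thus the left side of~\eqref{eq:two} counts the steps at which
\[
\theta=\rk M'[s,t]-\rk M[s,t]
\]
changes. It suffices to show that $\theta$ is constant on some interval of the walk and zero elsewhere.

At a point $(s,t)$, let $X=M[s,t]$. Let $\bar u$ consist of the first $s$ entries of $u$, and $\bar v$ of the first $t$ entries of $v$. Consider two conditions:
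\begin{itemize}
\item[(C)] $\bar u=X\alpha$ for some vector $\alpha$;
\item[(R)] $\bar v^T=\beta^TX$ for some vector $\beta$.
\end{itemize}
If (R) fails, some $z\in\ker X$ has $\bar v^Tz\ne0$. The column space of $X-\bar u\bar v^T$ is then spanned by $\bar u$ and the columns of $X$. Together with the transposed statement, this shows that $\theta=1$ when neither condition holds, and $\theta=0$ when exactly one holds. When both hold, we have $X-\bar u\bar v^T=X(\mathrm{Id}-\alpha\bar v^T)$, and the scalar
\[
\kappa=\bar v^T\alpha=\beta^T\bar u
\]
does not depend on the choice of $\alpha$ or $\beta$. If $\kappa\ne1$, then $\mathrm{Id}-\alpha\bar v^T$ is invertible and $\theta=0$. If $\kappa=1$, then the new kernel contains $\ker X$ as well as $\alpha\notin\ker X$, so $\theta=-1$.

Condition (C) holds on a final segment of the walk, and (R) holds on an initial segment. If these segments are disjoint, then $\theta=1$ between them and $\theta=0$ elsewhere. If they meet, then $\theta=0$ outside their intersection. On the intersection $\kappa$ is constant, since we can keep the same $\alpha$ and $\bar v$ across the deletion of a row, and the same $\beta$ and $\bar u$ across the addition of a column. So $\theta$ is constant there as well.
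\end{proof}

\subsection{Thirty-Two Colors}

Suppose a matrix $M$ has been assigned to a non-edge $((x,p),(y,q))$. The \textit{label} of a nonzero row $s$ is the pair consisting of $x_s$ and the first nonzero entry in row $s$ of $M$. The label of a nonzero column $t$ is the pair consisting of $y_t$ and the first nonzero entry in column $t$. In each case there are four possible labels.

When $d_\Omega(M)>0$, the \textit{$\Omega$-signature} of the non-edge consists of the parity of $d_\Omega(M)$, the label of row $\min I_\Omega(M)$, and the label of column $\min J_\Omega(M)$. There are $32$ possible signatures.

\begin{lemma}\label{lem:signature}
Let $M$ and $M'$ be assigned to two conflicting non-edges. Suppose that $M+M'$ agrees with $uv^T$ on a staircase $\Omega$, where $u$ and $v$ are as in~\eqref{eq:conflict}.
\begin{enumerate}
\item If $s\in I_\Omega(M)$ and row $s$ of $M'$ is nonzero, then the two labels of row $s$ are different. The same holds for columns.
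\item If $d_\Omega(M)$ and $d_\Omega(M')$ are positive, then the two $\Omega$-signatures are different.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x_s=x'_s$, then $u_s=0$. So the parts of row $s$ of $M$ and $M'$ in $\Omega$ are negatives of each other. They are nonzero by Proposition~\ref{pro:pivots}, and hence their first nonzero entries differ. This proves the first statement.

The numbers $d_\Omega(M)$ and $d_\Omega(M')$ differ by at most one, so they are equal if they have the same parity. In that case, Lemma~\ref{lem:rigid} shows that the two signatures examine the same row or the same column, and the first statement applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Let $H=\cgM_k$ and let $h$ be reduction modulo~$3$. Assign to each non-edge its defect, which is a nonzero matrix. By~\eqref{eq:conflict} and Lemma~\ref{lem:signature}, the signatures for $\Omega=[k]\times[k]$ form a proper coloring. The graph $\Gamma(h)$ has degree $2^k$ and $2^{k+1}3^{k^2}$ vertices. For large $n$, take $k=\lfloor\sqrt{\log n}/2\rfloor$ and apply Lemma~\ref{lem:reduction}.
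\end{proof}

\section{Layered Maps and Windows}\label{sec:tools}

To prove the main theorems, we must reduce $\log|H|$ from about $k^2$ to about $k$. We do this by measuring a matrix one antidiagonal at a time. This method of measuring matrices of low rank is due to Roth~\cite{Roth} and to Forbes and Shpilka~\cite{FS}.

\subsection{Layered Maps}

Given a positive integer $b$, divide $[k]$ into $m=\lceil k/b\rceil$ consecutive intervals of size $b$, the last possibly shorter. This divides a matrix $M$ into blocks $M_{\sigma,\tau}$ with $\sigma,\tau\in[m]$. Let $\Omega_\ell$ be the staircase formed by the blocks with $\sigma+\tau\le\ell$, and abbreviate $d_{\Omega_\ell}$ as $d_\ell$. Thus $\Omega_1=\emptyset$ and $\Omega_{2m}=[k]\times[k]$. If $M$ vanishes on $\Omega_{\ell-1}$, then
\begin{equation}\label{eq:blocks}
d_\ell(M)=\sum_{\sigma+\tau=\ell}\rk M_{\sigma,\tau}.
\end{equation}
Indeed, the top left submatrix ending with one of these blocks is zero outside that block, and there are no pivots in $\Omega_{\ell-1}$.

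A linear map $h=(h_2,\dots,h_{2m})$ on $\cgM_k$ is \textit{layered} when each $h_\ell$ depends only on the entries in $\Omega_\ell$. It is \textit{$N$-faithful} when, for each $\ell$, every matrix $Z$ of rank at most $N$ with $h_2(Z)=\dots=h_\ell(Z)=0$ vanishes on $\Omega_\ell$.

Let $\delta=(\delta_2,\dots,\delta_{2m})$ be any vector in the codomain of a layered map $h$. A matrix $M$ \textit{explains $\delta$ to level $\ell$} when $h_i(M)=\delta_i$ for $2\le i\le\ell$. Let $e_\ell(\delta)$ be the least rank of such a matrix, with $e_\ell(\delta)=\infty$ if there is none. A matrix attaining this least rank is a \textit{witness at level $\ell$}. Note that $0=e_1(\delta)\le e_2(\delta)\le\dots\le e_{2m}(\delta)$.

\begin{lemma}\label{lem:profile}
Let $h$ be layered and $N$-faithful, and let $\delta+\delta'=h(E)$ with $\rk E\le r$.
\begin{enumerate}
\item Every matrix $M$ that explains $\delta$ to level $\ell$ has $d_\ell(M)\ge e_\ell(\delta)$, with equality when $M$ is a witness.
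\item $e_\ell(\delta')\le e_\ell(\delta)+r$ for every $\ell$.
\item If $M$ and $M'$ explain $\delta$ and $\delta'$ to level $\ell$, and $\rk M+\rk M'+r\le N$, then $M+M'$ agrees with $E$ on $\Omega_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows from Proposition~\ref{pro:pivots}. For the second, if $M$ explains $\delta$ to level $\ell$, then $E-M$ explains $\delta'$ to level $\ell$. For the third, apply faithfulness to $E-M-M'$.
\end{proof}

Our layered maps are built from the following Vandermonde matrices. Set $w=\lceil\log k\rceil$, identify $\F^w$ with the field of order $3^w$, and choose distinct elements $\zeta_1,\dots,\zeta_k$ of this field. Given $N$, let $Q_i$ be the $Nw\times w$ matrix over $\F$ of the map
\[
z\mapsto(z,\zeta_iz,\dots,\zeta_i^{N-1}z).
\]
The columns of any $N$ or fewer of the matrices $Q_i$, taken together, are linearly independent.

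\subsection{Windows}

An \textit{$(r,L)$-coloring} is a coloring of the increasing $L$-tuples from $[k]$ with the following property. In any increasing sequence from $[k]$, two runs of $L$ consecutive terms receive different colors whenever their starting positions differ by at least $1$ and at most $r$. For $r=1$, these are the proper colorings of the shift graphs of Erd\H{o}s and Hajnal. The next lemma is the color reduction of Cole and Vishkin~\cite{CV}. We include a proof in the form that we need.

\begin{lemma}\label{lem:shift}
There is a $(1,L)$-coloring with three colors for some $L=O(\log^*k)$. For fixed $j,r\ge1$, there is an $(r,jr+1)$-coloring with $(\log^{(j)}k)^{O(1)}$ colors.
\end{lemma}

\begin{proof}
The identity is an $(r,1)$-coloring with $k$ colors. Given an $(r,L)$-coloring with $c$ colors, write the colors in binary. An $(L+r)$-tuple contains $r+1$ runs of length $L$, with colors $c_0,\dots,c_r$ in order. For each $i\in[r]$, record the first position at which $c_0$ and $c_i$ differ, together with the digit of $c_0$ in that position. If two $(L+r)$-tuples are offset by $i$, then their $i$th records differ. So we have an $(r,L+r)$-coloring with at most $(2\lceil\log c\rceil)^r$ colors. Applying this step $j$ times proves the second statement.

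When $r=1$, we reach at most six colors after $O(\log^*k)$ steps. If the colors are $1,\dots,c$ with $c\ge4$, we can remove one of them by increasing $L$ by two. An $(L+2)$-tuple takes the color of its middle run, unless that color is $c$. In that case, it takes the least color in $\{1,2,3\}$ that appears on neither of its other two runs. Three such steps complete the proof.
\end{proof}

Given a set $I\subseteq[k]$ of size $(2r+1)L$, we list it in increasing order and cut the list into $2r+1$ runs of length $L$. These runs are the \textit{windows} of $I$.

\begin{lemma}\label{lem:window}
Fix an $(r,L)$-coloring. Let $I$ and $I'$ have size $(2r+1)L$, with $|I\setminus I'|\le r$, and let their windows be $W_1,\dots,W_{2r+1}$ and $W'_1,\dots,W'_{2r+1}$. If $W_i$ and $W'_i$ have the same color for every $i$, then $W_i=W'_i$ for some $i$.
\end{lemma}

\begin{proof}
Since $|I\sd I'|\le2r$, there is an $i$ for which the interval $[\min W_i,\max W_i]$ contains no element of $I\sd I'$. Then $W_i$ is a run of consecutive terms of $I'$. Its starting position in $I'$ differs from that of $W'_i$ by at most $r$. The two runs have the same color, so they coincide.
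\end{proof}

\section{A Bounded Number of Colors}\label{sec:bounded}

This section contains the proof of Theorem~\ref{thm:main-1}. Fix a $(1,L)$-coloring with three colors, where $L=O(\log^*k)$, and set
\[
R=3L-1\qquad\text{and}\qquad N=2R+3.
\]
We use blocks of size one, so that $\Omega_\ell=\{(s,t):s+t\le\ell\}$. Let $z_s$ be the first column of $Q_s$. For $2\le\ell\le2k$ and an integer matrix $M$, set
\[
h_\ell(M)=\sum_{s+t=\ell}M_{s,t}\,z_s\in\F^{Nw}\qquad\text{and}\qquad\pi_\ell(M)=\sum_{s+t=\ell}M_{s,t}\bmod2.
\]

The map $h=(h_2,\dots,h_{2k})$ is a layered map on $\cgM_k$. It is also $N$-faithful. For if a nonzero matrix has rank at most $N$, then by~\eqref{eq:blocks} its first nonzero antidiagonal has at most $N$ nonzero entries, and the corresponding vectors $z_s$ are independent.

Let $\Gamma$ be the graph defined by the additive map $(h,\pi_2,\dots,\pi_{2k})$. It is $2^k$-regular and has no $4$-cycle. Its number of vertices $n_k$ satisfies
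\begin{equation}\label{eq:size}
\log n_k=O(kNw)=O(k\log k\log^*k).
\end{equation}

\begin{proposition}\label{pro:bounded}
The non-edges of $\Gamma$ have a proper coloring with $1764$ colors.
\end{proposition}

\begin{proof}
Write the defect of a non-edge as $(\delta,\eta)$, where $\delta$ is the part corresponding to $h$, and $\eta=(\eta_2,\dots,\eta_{2k})$ is the list of parities. Call the non-edge \textit{gradual} if $e_\ell(\delta)=R+1$ for some $\ell$, and \textit{abrupt} otherwise. For an abrupt non-edge, let $\mu$ be the largest level with $e_\mu(\delta)\le R$.

Two conflicting abrupt non-edges have the same value of $\mu$. Indeed, if $\mu<\mu'$, then~\eqref{eq:conflict} and Lemma~\ref{lem:profile} give
\[
R<e_{\mu+1}(\delta)\le e_{\mu+1}(\delta')+1\le R+1,
\]
and the first non-edge would be gradual.

We now color three classes of non-edges, using disjoint sets of colors.

\smallskip
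\noindent\textit{Class 1: gradual non-edges.} Choose a level $\ell$ with $e_\ell(\delta)=R+1$, and assign a witness $M$ at this level to the non-edge. The set $I=I_{\Omega_\ell}(M)$ has size $3L$, so it has three windows. For each window, record its color and the label of its first row. This uses $(3\cdot4)^3=1728$ colors.

Suppose that two conflicting gradual non-edges have the same color, and assume that $\ell\le\ell'$. By Lemma~\ref{lem:profile}, $M+M'$ agrees with $uv^T$ on $\Omega_\ell$. Since $I_{\Omega_\ell}(M')\subseteq I'$, Lemma~\ref{lem:rigid} gives $|I\setminus I'|\le1$. By Lemma~\ref{lem:window}, some window of $I$ equals the corresponding window of $I'$. The two labels of its first row differ by Lemma~\ref{lem:signature}, a contradiction.

\smallskip
\noindent\textit{Class 2: abrupt non-edges with $e_\mu(\delta)>0$.} Assign a witness $M$ at level $\mu$, and color the non-edge by its $\Omega_\mu$-signature. Conflicting non-edges in this class have the same $\mu$, and $M+M'$ agrees with $uv^T$ on $\Omega_\mu$. So Lemma~\ref{lem:signature} shows that these $32$ colors are used properly.

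\smallskip
\noindent\textit{Class 3: abrupt non-edges with $e_\mu(\delta)=0$.} Here $\delta_i=0$ for all $i\le\mu$. For two conflicting non-edges in this class, faithfulness implies that $uv^T$ vanishes on $\Omega_\mu$. They have the same $\mu$, so the same four colors can be used for every value of $\mu$.

First suppose $\mu<2k$. Then $\delta_{\mu+1}\ne0$. Color the non-edge by $\eta_{\mu+1}$ and the first nonzero coordinate of $\delta_{\mu+1}$. In a conflict, \eqref{eq:blocks} shows that $uv^T$ has at most one nonzero entry with $s+t=\mu+1$. If it has one, that entry is $\pm1$, and so $\eta_{\mu+1}\ne\eta'_{\mu+1}$. If it has none, then $\delta'_{\mu+1}=-\delta_{\mu+1}$. In both cases the colors differ.

Now suppose $\mu=2k$. Fix a linear order on the vertices of $\Gamma$. For the non-edge $(a,b)$, let $a^*$ be the neighbor of $b$ with the same first coordinate as $a$. Let $b^*$ be the neighbor of $a$ with the same first coordinate as $b$. Then $a^*\ne a$ and $b^*\ne b$. Record whether $a$ precedes $a^*$, and whether $b$ precedes $b^*$. In a conflict we have $uv^T=0$, so $x=x'$ or $y=y'$. If $x=x'$, then $a^*=a'$ and $(a')^*=a$, so the first records differ. Likewise, if $y=y'$, then the second records differ.

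\smallskip
In total, we have used $1728+32+4=1764$ colors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-1}]
By~\eqref{eq:size}, there is a constant $C$ such that $n_k\le n$ whenever $n$ is large and
\[
k=\left\lfloor\frac{\log n}{C\log\log n\,\log^*n}\right\rfloor.
\]
Lemma~\ref{lem:reduction} and Proposition~\ref{pro:bounded} then give
\[
D(n,1765)\ge\frac{2^k-2}{2\log n}\ge2^{k/2}.\qedhere
\]
\end{proof}

\section{Polynomial Dimension}\label{sec:poly}

The factor $\log k$ in~\eqref{eq:size} is the cost of locating a nonzero entry on an antidiagonal. With blocks of size $w$, this cost is shared by $w$ antidiagonals. However, the abrupt non-edges then present a new coloring problem, for matrices of size $O(\log k)$. We solve it by induction. This requires a statement that allows perturbations of any fixed rank and that does not use the vectors $x$ and $y$.

Set $T_j(k)=\log^{(j)}(2^k)$, so that $T_0(k)=2^k$ and $T_1(k)=k$. Given a linear map $h:\cgM_k\to V$, call a vector of $V$ \textit{$R$-far} when it is not the image of a matrix of rank at most $R$. It is essential in the next proposition that $R$ does not depend on $K$.

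\begin{proposition}\label{pro:induction}
For all integers $j\ge0$ and $r\ge1$, there is an integer $R\ge r$ with the following property. For every integer $K\ge1$, there is a constant $C$ such that for every $k\ge2$, there is a linear map $h:\cgM_k\to V$ satisfying these conditions.
\begin{enumerate}
\item $\dim V\le Ck$.
\item $h(Z)\ne0$ whenever $1\le\rk Z\le K$.
\item The $R$-far vectors can be colored with at most $T_j(k)^C$ colors so that $\delta$ and $\delta'$ have different colors whenever $\delta+\delta'=h(E)$ and $\rk E\le r$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $j$. For $j=0$, take $R=r$. Fewer than $3^{2Kk}$ nonzero matrices have rank at most $K$. So a uniformly random linear map to $V=\F^{2Kk}$ satisfies (2) with positive probability. Give each $R$-far vector its own color. If $\delta+\delta=h(E)$ with $\rk E\le r$, then $\delta=h(-E)$ is not $R$-far. Hence (3) holds.

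Now let $j\ge1$, and set
\[
L=jr+1,\qquad R=(2r+1)L,\qquad r_1=2R+r.
\]
Let $R_1\ge r_1$ be the integer provided by the inductive hypothesis for $j-1$ and $r_1$. Given $K$, set $N=\max\{K,4R_1\}$. Apply the inductive hypothesis with $N$ in place of $K$ and $Nw$ in place of $k$. We obtain a linear map $g:\cgM_{Nw}\to V_1$ and a coloring of its $R_1$-far vectors. In the rest of the proof, implied constants depend only on $j$, $r$ and $K$.

\smallskip
\noindent\textit{The map.} We use blocks of size $w$, and we pad any smaller block with zeros. For $2\le\ell\le2m$, set
\[
f_\ell(M)=\sum_{\sigma+\tau=\ell}Q_\sigma M_{\sigma,\tau}Q_\sigma^T\qquad\text{and}\qquad h_\ell(M)=g(f_\ell(M)).
\]
Let $\mathcal Z_\ell$ be the set of matrices $Z$ that vanish on $\Omega_{\ell-1}$ and have $d_\ell(Z)\le N$. By~\eqref{eq:blocks}, such a matrix has at most $N$ nonzero blocks with $\sigma+\tau=\ell$. The corresponding matrices $Q_\sigma$ have independent columns, and therefore
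\begin{equation}\label{eq:fold}
\rk f_\ell(Z)=d_\ell(Z)\qquad\text{for all }Z\in\mathcal Z_\ell.
\end{equation}
Suppose that $1\le\rk Z\le N$, and let $\ell$ be the first level for which $Z$ does not vanish on $\Omega_\ell$. Then $1\le\rk f_\ell(Z)\le N$, so $h_\ell(Z)\ne0$. Thus the layered map $h=(h_2,\dots,h_{2m})$ is $N$-faithful, and (2) holds. Its codomain has dimension $O(mw)=O(k)$, so (1) holds.

It remains to color the $R$-far vectors. We say that two of them \textit{conflict} when their sum is $h(E)$ for some $E$ of rank at most $r$. For an $R$-far vector $\delta$, let $\lambda$ be the least level with $e_\lambda(\delta)>R$. Call $\delta$ \textit{gradual} if $e_\lambda(\delta)\le R+R_1$, and \textit{abrupt} otherwise. Again there are three classes, with disjoint sets of colors.

\smallskip
\noindent\textit{Class 1: gradual vectors.} Fix an $(r,L)$-coloring from Lemma~\ref{lem:shift}. Also fix a chain of staircases that grows one cell at a time and includes every $\Omega_\ell$. Choose a witness $M$ for $\delta$ at level $\lambda$, and let $\Omega$ be the first staircase in the chain with $d_\Omega(M)=R$. Since $d_\lambda(M)>R$, this staircase exists and is contained in $\Omega_\lambda$.

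The set $I=I_\Omega(M)$ has $2r+1$ windows, each of length $L\ge r+1$. For each window, record its color. Also, let $s_1<\dots<s_{r+1}$ be its first $r+1$ elements, and for each nonzero $z\in\F^{r+1}$, record the first nonzero entry of
\begin{equation}\label{eq:combination}
\sum_{i=1}^{r+1}z_i\cdot(\text{row $s_i$ of $M$}).
\end{equation}
This vector is nonzero. More precisely, let $i$ be the largest index with $z_i\ne0$. By Proposition~\ref{pro:pivots}, the vector is nonzero on the set of columns in which row $s_i$ meets $\Omega$. In these columns, the rows $s_1,\dots,s_i$ all lie in $\Omega$.

Suppose that two conflicting gradual vectors have the same records, and assume that $\Omega\subseteq\Omega'$. Then $\Omega\subseteq\Omega_{\min\{\lambda,\lambda'\}}$. Since $2(R+R_1)+r\le3R_1\le N$, Lemma~\ref{lem:profile} shows that $M+M'$ agrees with $E$ on $\Omega$. By Lemma~\ref{lem:rigid}, $|I\setminus I'|\le r$. So by Lemma~\ref{lem:window}, some window of $I$ equals the corresponding window of $I'$. As $\rk E\le r$, some nonzero $z$ gives a linear dependence among the rows $s_1,\dots,s_{r+1}$ of $E$ from this window. For this $z$, the vectors~\eqref{eq:combination} for $M$ and $M'$ are negatives of each other on the columns just described. Their first nonzero entries differ, a contradiction.

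The number of colors in this class is $(\log^{(j)}k)^{O(1)}$, which is at most $T_j(k)^{O(1)}$.

\smallskip
We turn to the abrupt vectors. Two conflicting abrupt vectors have the same $\lambda$, since $\lambda<\lambda'$ would give $e_\lambda(\delta)\le e_\lambda(\delta')+r\le R+R_1$. For an abrupt vector $\delta$, choose a witness $M$ at level $\lambda-1$. It has rank at most $R$. Define the \textit{residue} of $\delta$ to be
\[
\xi=\delta_\lambda-h_\lambda(M)\in V_1.
\]
In a conflict, the matrix $Z=E-M-M'$ has rank at most $r_1$, and it vanishes on $\Omega_{\lambda-1}$ by Lemma~\ref{lem:profile}. Therefore $Z\in\mathcal Z_\lambda$, and
\begin{equation}\label{eq:residue}
\xi+\xi'=g(f_\lambda(Z)),\qquad\text{with }\rk f_\lambda(Z)\le r_1.
\end{equation}

\noindent\textit{Class 2: abrupt vectors whose residue is $R_1$-far for $g$.} Give $\delta$ the color of its residue. By~\eqref{eq:residue}, conflicting vectors receive different colors. Since $2^{Nw}\le k^{2N}$, the number of colors is at most
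\[
T_{j-1}(Nw)^{O(1)}\le(\log^{(j-1)}k)^{O(1)}=T_j(k)^{O(1)}.
\]

\noindent\textit{Class 3: the remaining abrupt vectors.} Here $\xi=g(Y)$ for a matrix $Y$ of rank at most $R_1$, which we fix. We show that two colors suffice for each value of $\lambda$, and hence for the entire class.

For matrices $Y_1,Y_2\in\cgM_{Nw}$ of rank at most $R_1$, write $Y_1\sim Y_2$ when $Y_1-Y_2=f_\lambda(Z)$ for some $Z\in\mathcal Z_\lambda$. By~\eqref{eq:fold}, any such $Z$ has $d_\lambda(Z)\le2R_1$. Since $4R_1\le N$, the sum of two such matrices $Z$ again belongs to $\mathcal Z_\lambda$. Thus $\sim$ is an equivalence relation, and negation permutes its classes.

If $Y$ comes from an abrupt vector $\delta$, then $Y\not\sim-Y$. Suppose otherwise. As $2=-1$ in $\F$, we then have $Y=f_\lambda(Z)$ for some $Z\in\mathcal Z_\lambda$, and $d_\lambda(Z)\le R_1$ by~\eqref{eq:fold}. The matrix $M+Z$ explains $\delta$ to level $\lambda$. So $e_\lambda(\delta)\le d_\lambda(M+Z)\le R+R_1$, contrary to the assumption that $\delta$ is abrupt.

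Assign signs to the equivalence classes that are not fixed by negation, so that opposite classes have opposite signs. Color $\delta$ by the sign of the class of $Y$. In a conflict, \eqref{eq:residue} shows that $Y+Y'-f_\lambda(Z)$ lies in the kernel of $g$. Its rank is at most $2R_1+r_1\le N$, so it is zero. Therefore $Y'\sim-Y$, and the colors differ.

\smallskip
The three classes together use $T_j(k)^{O(1)}$ colors, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-2}]
Apply Proposition~\ref{pro:induction} with $j+1$ in place of $j$, with $r=1$, and with $K=2R+1$. The graph $\Gamma(h)$ is $2^k$-regular, has no $4$-cycle, and has at most $2^{k+1}3^{Ck}$ vertices.

A non-edge whose defect is $R$-far receives the color of its defect. By~\eqref{eq:conflict}, these colors are used properly. Any other non-edge has defect $h(M)$ for some $M$ with $1\le\rk M\le R$, and we assign this matrix to it. If two such non-edges conflict, then $M+M'-uv^T$ lies in the kernel of $h$ and has rank at most $K$. So $M+M'=uv^T$. By Lemma~\ref{lem:signature}, $32$ further colors suffice for these non-edges.

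For large $n$, set $k=\lfloor\log n/(2C+2)\rfloor$. Then $\Gamma(h)$ has at most $n$ vertices. Lemma~\ref{lem:reduction} gives a poset $P$ with
\[
\dim(P)\ge\frac{2^k-2}{2\log n}\ge n^{1/(2C+3)}
\]
and
\[
\chi(G(P))\le(\log^{(j+1)}n)^C+33\le\log^{(j)}n.\qedhere
\]
\end{proof}

\section{Closing Remarks}\label{sec:close}

All three theorems remain true for fractional dimension, with smaller constants $\gamma$ and $\varepsilon$. If a poset on $n$ points has fractional dimension $t$, then there is a distribution on its linear extensions that reverses each incomparable pair with probability at least $1/t$. With positive probability, $O(t\log n)$ independent samples reverse every such pair. So $t=\Omega(\dim(P)/\log n)$, and our lower bounds absorb the logarithmic factor.

We have not decided whether $D(n,c)\ge n^\varepsilon$ for some constants $c$ and $\varepsilon>0$. Our method stops short of this for a definite reason. With a bounded number of colors, the windows must have unbounded length, since shift graphs of any fixed order have unbounded chromatic number. Longer windows require us to recover matrices of larger rank, and this increases the size of $H$. It would be very interesting to know whether $D(n,c)=n^{o(1)}$ for every fixed $c$. By Theorem~\ref{thm:main-2}, a proof would have to give an extremely weak dependence on $c$.

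We have made no effort to reduce the constants $33$ and $1765$. It is natural to ask for the least $c$ for which $D(n,c)$ is not bounded by a power of $\log n$. By the theorem of Cogis and Theorem~\ref{thm:simple}, this value lies between $3$ and $33$.

Finally, the graphs used for Theorems~\ref{thm:main-1} and~\ref{thm:simple} are explicit, but the posets are selected from their subgraphs by counting. We do not know an explicit family of posets with the same properties.

\end{document}
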